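\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\CK}{\mathcal{C}^{K_4}}
\newcommand{\CF}{\mathcal{C}^{\mathrm{fh}}}
\newcommand{\anti}{\overline{C_7}}

\title{Combinatorial optimization in $K_4$-free graphs\\ with no odd hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a maximum weighted stable set can be found in polynomial time in graphs with no odd hole is an open question. We answer it for $K_4$-free graphs, the first case in which imperfect graphs occur, by determining their stable set polytope. Apart from non-negativity and clique inequalities there are exactly two kinds of facets, supported by graphs on 7 and 11 vertices. The same two graphs give an exact formula for the weighted chromatic number. The proofs extend an exchange argument that Trotignon and Vu\v{s}kovi\'c used for 2-joins.

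We also construct $K_5$-free graphs with no odd hole whose facets have arbitrarily large support. So three is the largest clique number for which a finite list of facets exists.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and to \emph{contain} a graph means to contain it as an induced subgraph. A \emph{hole} is a chordless cycle on at least four vertices, and an \emph{antihole} is its complement. By the Strong Perfect Graph Theorem~\cite{spgt}, the perfect graphs are those with no odd hole and no odd antihole. Gr\"otschel, Lov\'asz and Schrijver~\cite{gls} showed how to find a maximum weighted stable set in a perfect graph in polynomial time. We are concerned with what remains of their result when odd antiholes are allowed. We first describe the problem and our results, and postpone the formal definitions to Section~\ref{sec:decomp}.

\subsection{Optimization without odd holes}

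The stable set problem may be polynomial for all graphs with no odd hole. This possibility is raised, for instance, by Conforti, Gerards and Pashkovich~\cite{cgp}. Polynomial algorithms are known if one also excludes the dart or the bull~\cite{bm}, the banner~\cite{hoang}, or all holes of length at least five~\cite{container}.

A natural way to approach the question is to bound the clique number. Triangle-free graphs with no odd hole are bipartite, so the first real case is that of $K_4$-free graphs. This class includes all 3-colorable perfect graphs as well as the antihole $\anti$, and it lies in none of the classes above. Chudnovsky, Robertson, Seymour and Thomas~\cite{crst} proved Ding's conjecture that its members are 4-colorable. They did so by decomposing them along \emph{harmonious cutsets}, which are cutsets whose vertices are joined by paths of prescribed parity.

There are obstacles to turning this decomposition into an algorithm. A harmonious cutset can be arbitrarily large, so a stable set can meet it in exponentially many ways. The cutset also belongs to both blocks of the decomposition, so there is no evident bound on the size of a decomposition tree.

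Trotignon and Vu\v{s}kovi\'c~\cite{tv} faced a related difficulty for 2-joins in Berge graphs and even-hole-free graphs. They took two stable sets of one side of the 2-join and redistributed the components of their bipartite union. The parity of the paths crossing that side then gives an inequality between the values of its four boundary states \cite[Lemmas~6.3 and~6.4]{tv}. The inequality allows them to replace the side by a small gadget. Abrishami, Chudnovsky, Dibek and Vu\v{s}kovi\'c~\cite{acdv} later applied the same exchange to even sets, and combined it with submodular minimization in a class of perfect graphs of bounded degree.

\subsection{Our results}

We apply the exchange to \emph{all} the stable sets of a coloring, or of a facet, rather than to two optimal ones. This puts their traces on a harmonious cutset into a normal form that depends only on the weights of the cutset. It follows that no facet of the stable set polytope crosses such a cutset. The decomposition is then needed only in the proof, and the algorithm never looks for a cutset. A second use of the exchange disposes of the most complicated basic graphs.

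Let $T_{11}$ be the graph on $\mathbb{Z}_{11}$ in which two vertices are adjacent when they differ by $\pm3$, $\pm4$ or $\pm5$. Our main results are Theorems~\ref{th:polytope}, \ref{th:color} and~\ref{th:algo}. For a $K_4$-free graph with no odd hole, they state the following.
\begin{itemize}
\item The stable set polytope is defined by non-negativity, the clique inequalities, $x(H)\le 2$ for each induced copy $H$ of $\anti$, and $x(T)\le 3$ for each induced copy $T$ of $T_{11}$.
\item For integer weights, the weighted chromatic number is the least integer allowed by these inequalities.
\item A maximum weighted stable set and the weighted chromatic number can be computed in strongly polynomial time.
\end{itemize}
The second statement is a weighted form of the theorem of~\cite{crst}, which it gives back when all weights are~1. Song and Xu~\cite{sx} extended the decomposition of~\cite{crst} to a class with unbounded cliques. Our results hold in that class too, with polynomial in place of strongly polynomial time.

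The inequalities themselves are classical, since $\anti$ and $T_{11}$ are antiwebs~\cite{trotter}, and the polytopes of antiwebs are known~\cite{wagler}. What is new is that they suffice for the whole class. We do not solve the stable set problem for all graphs with no odd hole. Theorem~\ref{th:four} shows that no description by finitely many graphs exists once the clique number is four.

\subsection{Outline of the paper}

Section~\ref{sec:decomp} collects the results that we quote. Section~\ref{sec:exchange} gives the exchange argument and its two consequences. In Section~\ref{sec:facets} we determine the graphs that support a facet, and in Section~\ref{sec:basic} we color the basic graphs. The main theorems are derived in Section~\ref{sec:algo}. Section~\ref{sec:four} gives the construction with clique number four.

\section{Decomposition theorems}\label{sec:decomp}

A \emph{path} is always an induced path, and it is even or odd according to its number of edges. Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. They are \emph{linked} if each vertex of either set has a neighbor in the other.

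A \emph{full house} is a $K_4$ together with a vertex adjacent to exactly two of its vertices. We use two classes, both closed under taking induced subgraphs.
\begin{center}
\begin{tabular}{ll}
Class & Definition\\\hline
\rule{0pt}{3ex}$\CK$ & Graphs that contain no odd hole and no $K_4$\\
$\CF$ & Graphs that contain no odd hole and no full house
\end{tabular}
\end{center}
Note that $\CK\subseteq\CF$.

We write $x^S$ for the incidence vector of a set $S$, and $w(S)$ for $\sum_{v\in S}w(v)$. The polytope $\STAB(G)$ is the convex hull of the vectors $x^S$, where $S$ ranges over the stable sets of $G$. For non-negative weights $w$, we denote by $\alpha(G,w)$ and $\omega(G,w)$ the maximum weight of a stable set and of a clique. If $w$ is integral, a \emph{$k$-coloring} of $(G,w)$ is a sequence of $k$ stable sets, possibly empty, such that each vertex $v$ lies in exactly $w(v)$ of them. The least such $k$ is the \emph{weighted chromatic number} $\chi(G,w)$.

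\begin{theorem}[Chv\'atal~\cite{chvatal}, Lov\'asz~\cite{lovasz}]\label{th:perfect}
If $G$ is perfect, then $\STAB(G)$ is defined by $x\ge0$ and the inequalities $x(K)\le1$ for all cliques $K$. Moreover $\chi(G,w)=\omega(G,w)$ for all non-negative integer weights $w$.
\end{theorem}

\subsection{Harmonious cutsets and basic graphs}

Let $(C_1,X,C_2)$ be a partition of $V(G)$ in which $C_1$ and $C_2$ are non-empty and anticomplete. We allow $X=\emptyset$. The \emph{blocks} are $G_1=G[C_1\cup X]$ and $G_2=G[C_2\cup X]$. The cutset $X$ is \emph{harmonious} if it has a partition $X_1,\dots,X_r$ such that:
\begin{itemize}
\item a path with ends in $X_a$ and $X_b$ and no interior vertex in $X$ is even if $a=b$, and odd otherwise;
\item if $r\ge3$, then the sets $X_a$ are pairwise complete.
\end{itemize}
In particular each $X_a$ is stable. The parity condition is sometimes imposed on more paths. Our reading admits more cutsets, which can only weaken the two theorems quoted below.

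A graph is of \emph{$T_{11}$ type} if it arises from $T_{11}$ by substituting a non-empty stable set for each vertex. A graph is of \emph{heptagram type} if its vertex set has a partition into stable sets $W_1,\dots,W_7,Y_1,\dots,Y_7$, with each $W_i$ non-empty, such that the following hold. Indices are taken modulo~7.
\begin{enumerate}
\item[(H1)] $W_i$ is anticomplete to $W_{i+3}$.
\item[(H2)] $W_i$ is complete to $W_{i+2}$ for $i\ne1$, and $W_1,W_3$ are linked.
\item[(H3)] $W_i$ is complete to $W_{i+1}$ for $i\in\{3,4,6,7\}$, and $W_i,W_{i+1}$ are linked for $i\in\{1,2,5\}$.
\item[(H4)] If $v_j\in W_j$ for $j=1,2,3$, and $v_2$ is adjacent to both $v_1$ and $v_3$, then $v_1v_3$ is an edge.
\item[(H5)] If $v_j\in W_j$ for $j=1,2,3$, and $v_2$ is adjacent to neither $v_1$ nor $v_3$, then $v_1v_3$ is not an edge.
\item[(H6)] Each vertex of $Y_i$ has neighbors in each of $W_i$, $W_{i+3}$ and $W_{i-3}$, and in no other $W_j$.
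\item[(H7)] Let $y\in Y_i$, and let $A_j$ be the set of its neighbors in $W_j$. Then $A_{i+3}$ is complete to $A_{i-3}$ and anticomplete to $W_{i-3}\sm A_{i-3}$. Also $A_{i-3}$ is anticomplete to $W_{i+3}\sm A_{i+3}$, and $A_i$ is complete to $W_{i-2}\cup W_{i-1}\cup W_{i+1}\cup W_{i+2}$.
\item[(H8)] $Y_i$ is complete to $Y_{i+1}$ and anticomplete to $Y_{i+2}\cup Y_{i+3}$.
\item[(H9)] If $Y_i$ is not complete to $W_{i-3}\cup W_{i+3}$, then $W_{i-3}\cup W_{i+3}$ is complete to $W_{i-2}\cup W_{i+2}$, and $Y_{i-3},Y_{i-1},Y_{i+1},Y_{i+3}$ are empty.
\item[(H10)] At least one of $Y_i,Y_{i+1},Y_{i+2}$ is empty.
\end{enumerate}
We call a graph \emph{basic} if it is of $T_{11}$ type or of heptagram type.

\begin{theorem}[Chudnovsky, Robertson, Seymour and Thomas~\cite{crst}]\label{th:crst}
A graph of $\CK$ that contains $\anti$ is basic or has a harmonious cutset.
\end{theorem}

\begin{theorem}[Song and Xu~\cite{sx}]\label{th:sx}
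A graph of $\CF$ that contains $\anti$ is basic or has a harmonious cutset.
\end{theorem}

We use these theorems in the following form. Our results on $\CK$ do not depend on Theorem~\ref{th:sx}.

\begin{theorem}\label{th:decomp}
A graph of $\CF$ is perfect, is basic, or has a harmonious cutset.
\end{theorem}

\begin{proof}
An antihole on at least nine vertices contains a full house: take the vertices numbered $1,2,3,5,7$. So a graph of $\CF$ that does not contain $\anti$ is perfect by~\cite{spgt}. Otherwise Theorem~\ref{th:crst} or Theorem~\ref{th:sx} applies.
\end{proof}

\subsection{Properties of graphs of heptagram type}

In a graph of heptagram type, the neighbors of $W_i$ lie in the sets $W_{i\pm1}$, $W_{i\pm2}$, $Y_i$ and $Y_{i\pm3}$. The neighbors of $Y_i$ lie in $W_i$, $W_{i\pm3}$ and $Y_{i\pm1}$. Let $R_i$ be the set of vertices of $W_i$ with a neighbor in $Y_i$, and put
\[
Z_i=W_{i-2}\cup W_{i-1}\cup W_{i+1}\cup W_{i+2}\cup Y_{i-3}\cup Y_{i+3}.
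\]

\begin{lemma}\label{l:hept}
In a graph of heptagram type, the following hold for every $i$.
\begin{enumerate}
\item[(a)] $W_i$ and $W_{i+1}$ are linked, and $W_j$ is complete to $W_{j+1}$ for some $j\in\{i,i+1,i+2\}$.
\item[(b)] If $u\in W_{i-1}$ and $u'\in W_{i+1}$ have a common neighbor in $W_i$, then they are adjacent.
\item[(c)] If $Y_i\neq\emptyset$, then $W_i$ is complete to $Y_{i-3}\cup Y_{i+3}$, and $R_i$ is non-empty and complete to $Z_i$.
\item[(d)] If $Y_i$ and $Y_{i+1}$ are non-empty, then $Y_i$ is complete to $W_{i+3}\cup W_{i+4}$, and $Y_{i+1}$ is complete to $W_{i+4}\cup W_{i+5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from (H3), and (b) from (H2) and (H4). For (c), apply (H9) with indices $i-3$ and $i+3$, and then use (H6) and (H7). For (d), apply (H9) with indices $i$ and $i+1$.
\end{proof}

Properties (H1) and (H6)--(H10), and those of Lemma~\ref{l:hept}, are preserved by the maps $i\mapsto i+1$ and $i\mapsto -i$. Whenever we rotate or reflect the indices, we use only these properties.

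\section{Stable sets overlapping cutsets}\label{sec:exchange}

The next lemma is the argument of \cite[Lemmas~6.3 and~6.4]{tv}, stated for an arbitrary number of terminals. The case $R=\emptyset$ is also proved in~\cite{acdv}.

\begin{lemma}\label{l:exchange}
Let $S,T$ be stable sets of a graph $G$, and let $L,R$ be disjoint sets of vertices. Suppose that each path of $G[S\cup T]$ with ends in $L\cup R$ and no interior vertex in $L\cup R$ is odd if it has one end in each set, and even otherwise. Then there are stable sets $S',T'$ such that
\[
x^{S'}+x^{T'}=x^S+x^T,\qquad S'\cap L=(S\cup T)\cap L,\qquad T'\cap R=(S\cup T)\cap R.
\]
\end{lemma}

\begin{proof}
The vertices of $S\cap T$ are isolated in $G[S\cup T]$, and we put them in both $S'$ and $T'$. Let $C$ be a component of the bipartite graph induced by the other vertices of $S\cup T$. Any two vertices of $L\cup R$ in $C$ are joined by a path of $C$. Cutting this path at its vertices in $L\cup R$, we see that it is odd exactly when it has one end in $L$ and one in $R$. Hence one side of $C$ includes $L\cap V(C)$ and the other includes $R\cap V(C)$. We add the first side to $S'$ and the second to $T'$.
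\end{proof}

Note that then $T'\cap L=S\cap T\cap L$ and $S'\cap R=S\cap T\cap R$.

\subsection{Gluing along a harmonious cutset}

For unit weights, the following lemma is proved in \cite{crst} for $k=4$ and in \cite{sx} for all $k$. Weights matter here because the vertices of one part $X_a$ may need different numbers of colors.

\begin{lemma}\label{l:glue}
Let $X$ be a harmonious cutset of $G$ with blocks $G_1,G_2$, and let $w$ be a non-negative integer weight function. If $(G_1,w)$ and $(G_2,w)$ have $k$-colorings, then so does $(G,w)$.
\end{lemma}

\begin{proof}
We show that each block has a $k$-coloring $S_1,\dots,S_k$ in which the sets $S_j\cap X$ depend only on $k$, on the partition of $X$, and on the weights in $X$. The two colorings then agree on $X$, and their classwise union is a $k$-coloring of $(G,w)$.

\medskip\noindent\textbf{Case 1:} $r\le2$.

Missing parts are regarded as empty. Choose a $k$-coloring of the block that minimizes
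\[
\sum_{j=1}^k j\,\bigl(|S_j\cap X_1|-|S_j\cap X_2|\bigr).
\]
For $i<j$, apply Lemma~\ref{l:exchange} to $S=S_i$ and $T=S_j$, with $L=X_1$ and $R=X_2$. Replacing $S_i,S_j$ by $S',T'$ gives another $k$-coloring. The sum decreases unless $S_j\cap X_1\subseteq S_i$ and $S_i\cap X_2\subseteq S_j$. So each $v\in X_1$ lies in the first $w(v)$ classes, and each $v\in X_2$ lies in the last $w(v)$ classes.

\medskip\noindent\textbf{Case 2:} $r\ge3$.

A stable set now meets at most one part. Choose a $k$-coloring of the block that maximizes $\sum_j|S_j\cap X|^2$. Suppose that $S_i$ and $S_j$ both meet $X_a$. Their union avoids $X\sm X_a$, so Lemma~\ref{l:exchange} applies with $L=X_a$ and $R=\emptyset$. It replaces their traces on $X$ by the union and the intersection of these traces. By maximality, one of the two traces includes the other.

So the non-empty traces on $X_a$ form a chain. They are therefore the sets $\{v\in X_a: w(v)\ge t\}$ for $1\le t\le\max_{v\in X_a}w(v)$. We list the classes by increasing $a$ and then by increasing $t$, and put last those that miss $X$.
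\end{proof}

\begin{lemma}\label{l:gluepolytope}
Let $X$ be a harmonious cutset of $G$ with blocks $G_1,G_2$. A vector belongs to $\STAB(G)$ if and only if its restrictions belong to $\STAB(G_1)$ and $\STAB(G_2)$.
\end{lemma}

\begin{proof}
Both conditions define rational polytopes, so it is enough to consider a rational vector $x$. The direct implication is clear. Conversely, write the two restrictions as rational convex combinations of stable sets, and let $k$ be a common denominator. Then $(G_1,kx)$ and $(G_2,kx)$ have $k$-colorings. By Lemma~\ref{l:glue} so does $(G,kx)$, and hence $x\in\STAB(G)$.
\end{proof}

When $X$ is a clique, Lemma~\ref{l:gluepolytope} is a theorem of Chv\'atal~\cite{chvatal}.

\subsection{Meeting all optimal stable sets}

Call a stable set $S$ of $(G,w)$ \emph{tight} if $w(S)=\alpha(G,w)$.

\begin{lemma}\label{l:transversal}
Let $X$ be the union of pairwise complete stable sets $X_1,\dots,X_r$ of $G$. Suppose that every path with both ends in the same $X_a$ and no interior vertex in $X$ is even. If $X$ meets all tight sets of $(G,w)$, then some clique meets all tight sets.
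\end{lemma}

\begin{proof}
Let $S,T$ be tight sets that both meet $X_a$, so that $S\cup T$ avoids $X\sm X_a$. Apply Lemma~\ref{l:exchange} with $L=X_a$ and $R=\emptyset$. Since $w(S')+w(T')=2\alpha(G,w)$, the set $T'$ is tight. Its trace on $X$ is $S\cap T\cap X_a$, which is non-empty by hypothesis.

So the non-empty traces of tight sets on $X_a$ are closed under intersection, and they have a common vertex. Choosing such a vertex in each part that is met by a tight set gives the required clique.
\end{proof}

\section{Facets}\label{sec:facets}

We say that $(F,w)$ is \emph{facet-defining} if $F$ is non-empty, $w$ is strictly positive, and the incidence vectors of the tight sets span $\mathbb{R}^{V(F)}$. Equivalently, $w\cdot x\le\alpha(F,w)$ defines a facet of $\STAB(F)$ and has full support.

Every facet of $\STAB(G)$ other than a non-negativity constraint has the form $w\cdot x\le\alpha(G,w)$ with $w\ge0$ and $w\neq0$. Its tight sets span $\mathbb{R}^{V(G)}$. By restricting them to the support of $w$, we see that this support induces a facet-defining weighted graph. So it is enough to find all such graphs.

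\begin{lemma}\label{l:facet}
If $(F,w)$ is facet-defining, then the following hold.
\begin{enumerate}
\item[(a)] Every tight set is a maximal stable set.
\item[(b)] If a clique $K$ meets all tight sets, then $K=V(F)$ and $w$ is constant.
\item[(c)] No two non-adjacent vertices have the same neighbors.
\item[(d)] $F$ has no harmonious cutset.
\item[(e)] If $F$ is $\anti$ or $T_{11}$, then $w$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds because $w$ is positive. In (b), the vector $w-\alpha(F,w)x^K$ is orthogonal to all tight sets, so it is zero. In (c), two such vertices $u,v$ would lie in the same maximal stable sets, so $x^{\{u\}}-x^{\{v\}}$ would be orthogonal to all tight sets.

If $F$ had a harmonious cutset, then by Lemma~\ref{l:gluepolytope} the polytope $\STAB(F)$ would be defined by inequalities none of which has full support. Since it is full-dimensional, every facet would be given by one of them. This proves (d).

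For (e), label $\anti$ by $\mathbb{Z}_7$ so that its maximal stable sets are the seven pairs $\{i,i+1\}$. The maximal stable sets of $T_{11}$ are the eleven triples $\{i,i+1,i+2\}$. In both cases all of them must be tight. So $w(i)=w(i+2)$ for all $i$ in the first case, and $w(i)=w(i+3)$ for all $i$ in the second. In either case $w$ is constant.
\end{proof}

\subsection{Heptagram type: the sets $Y_i$}

\begin{lemma}\label{l:noY}
Let $F$ be a graph of heptagram type with no odd hole. If $(F,w)$ is facet-defining, then all the sets $Y_i$ are empty.
\end{lemma}

\begin{proof}
Suppose not. By symmetry and (H10), we may assume that $Y_0\ne\emptyset$ and $Y_6=\emptyset$. Recall that
\[
Z_0=W_1\cup W_2\cup W_5\cup W_6\cup Y_3\cup Y_4 .
\]
We will choose three non-empty, pairwise complete stable sets $X_1,X_2,X_3$, with union $X$. Let $N_a$ be the set of vertices outside $X$ that have a neighbor in $X_a$. Let $M_a$ be the set of those vertices of $N_a$ that are not complete to $X_a$.

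\medskip\noindent(1) \emph{The sets can be chosen so that $N_1$ is complete to $N_2$, and each vertex of $N_1$ is complete to $X_3$ or to $M_3$.}\medskip

Suppose first that $Y_1=\emptyset$. By (H6) and (H7), the neighbors in $W_3\cup W_4$ of any vertex of $Y_0$ form a component of $F[W_3\cup W_4]$, and this component is a complete bipartite graph with both sides non-empty. Let $C$ be one such component. Let $X_1$ be the set of vertices of $Y_0$ that have a neighbor in $C$, and put $X_2=C\cap W_3$ and $X_3=C\cap W_4$. These sets are pairwise complete. Since $Y_1$ and $Y_6$ are empty,
\[
N_1\subseteq R_0,\qquad N_2\subseteq W_1\cup W_2\cup W_5\cup Y_3,\qquad N_3\subseteq W_2\cup W_5\cup W_6\cup Y_4 .
\]
So $N_2\cup N_3\subseteq Z_0$, and Lemma~\ref{l:hept}(c) shows that $N_1$ is complete to $N_2\cup N_3$.

Suppose now that $Y_1\ne\emptyset$. Then $Y_2=\emptyset$ by (H10). By Lemma~\ref{l:hept}(d), $Y_0$ is complete to $W_3\cup W_4$, and $Y_1$ is complete to $W_4\cup W_5$. By (H7), $W_4$ is complete to $W_3\cup W_5$. Hence $W_3$ is complete to $W_5$ by Lemma~\ref{l:hept}(b). Put $X_1=Y_0$, $X_2=Y_1$ and $X_3=W_4$. These sets are pairwise complete, and
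\[
N_1\subseteq R_0\cup W_3,\qquad N_2\subseteq R_1\cup W_5,\qquad M_3\subseteq W_2\cup W_6\cup Y_4 .
\]
By Lemma~\ref{l:hept}(c), $R_0$ is complete to $R_1\cup W_5$ and to $M_3$, and $R_1$ is complete to $W_3$. Since $W_3$ is complete to $W_5$ and to $X_3$, claim (1) follows.

\medskip\noindent(2) \emph{$X$ meets every tight set.}\medskip

A maximal stable set that misses $X$ contains a neighbor of $X_1$ and a neighbor of $X_2$. So it meets both $N_1$ and $N_2$, which contradicts (1).

\medskip\noindent(3) \emph{Every path with both ends in the same $X_a$ and no interior vertex in $X$ is even.}\medskip

Put $b=2$ if $a=1$, and $b=1$ otherwise. By (1), each vertex of $N_b$ is complete to $X_a$ or to $M_a$. Suppose that $P$ is an odd path as in the claim. Since $X_a$ is stable, $P$ has length at least three. So no interior vertex of $P$ is complete to $X_a$, and the neighbors $z,z'$ of its two ends along $P$ are distinct vertices of $M_a$.

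Let $v\in X_b$. It is adjacent to both ends of $P$. As $F$ has no odd hole, $v$ has a neighbor $u$ in the interior of $P$. Now $u\in N_b$, so $u$ is complete to $M_a$, and in particular it is adjacent to $z$ and $z'$. Hence $P$ has length four, a contradiction. Claim (3) follows.

\medskip
By (2), (3) and Lemma~\ref{l:transversal}, some clique meets all tight sets. Since $F$ is not a complete graph, this contradicts Lemma~\ref{l:facet}(b).
\end{proof}

\subsection{Heptagram type: the sets $W_i$}

\begin{lemma}\label{l:W}
Let $F$ be a graph of heptagram type with no odd hole. If $(F,w)$ is facet-defining, then $F$ is isomorphic to $\anti$.
\end{lemma}

\begin{proof}
We use the original indices of (H1)--(H10), and put $n=|V(F)|$ and $\alpha=\alpha(F,w)$. By Lemma~\ref{l:noY}, all the sets $Y_i$ are empty. The set $W_4$ is complete to $W_2\cup W_3\cup W_5\cup W_6$ and anticomplete to $W_1\cup W_7$. So it consists of a single vertex $v$, by Lemma~\ref{l:facet}(c).

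Since $W_7$ is complete to $W_1$, the only maximal stable sets containing $v$ are $\{v\}\cup W_1$ and $\{v\}\cup W_7$. Hence there are $n-2$ linearly independent tight sets that avoid $v$. In particular $\alpha(F\sm v,w)=\alpha$.

The graph $F\sm v$ is the union of the stable sets $W_1\cup W_5$, $W_2\cup W_6$ and $W_3\cup W_7$. So it contains no odd antihole on seven or more vertices, and it is perfect by~\cite{spgt}. By Theorem~\ref{th:perfect} and linear programming duality, there are a family $\mathcal K$ of cliques of $F\sm v$ and numbers $\lambda_K>0$ such that
\[
\sum_{K\in\mathcal K}\lambda_K=\alpha,\qquad \sum_{K\in\mathcal K:\,u\in K}\lambda_K\ge w(u)\quad\text{for all }u\ne v .
\]
As $w$ is positive, these cliques cover $F\sm v$. If $S$ is tight and avoids $v$, then
\[
\alpha=w(S)\le\sum_{K\in\mathcal K}\lambda_K|K\cap S|\le\alpha ,
\]
so $x^K\cdot x^S=1$ for each $K\in\mathcal K$.

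The vectors $x^K\in\mathbb{R}^{n-1}$ therefore satisfy $n-2$ independent linear equations, and so they lie on a line. A line contains at most two $0/1$ vectors. Thus $F\sm v$ is covered by two cliques, each of size at most three, and $n\le7$. Each $W_i$ is then a single vertex, and (H1)--(H3) show that $F$ is $\anti$.
\end{proof}

We can now list the facet-defining graphs of our class.

\begin{lemma}\label{l:list}
If $F\in\CF$ and $(F,w)$ is facet-defining, then $w$ is constant and $F$ is a complete graph, $\anti$ or $T_{11}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:facet}(d) and Theorem~\ref{th:decomp}, $F$ is perfect or basic. If it is perfect, we conclude by Theorem~\ref{th:perfect}. If it is of $T_{11}$ type, then it is $T_{11}$ by Lemma~\ref{l:facet}(c). If it is of heptagram type, then it is $\anti$ by Lemma~\ref{l:W}. In the last two cases, $w$ is constant by Lemma~\ref{l:facet}(e).
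\end{proof}

\section{Coloring the basic graphs}\label{sec:basic}

We show that a fractional coloring of a basic graph can be rounded without using more colors. Each vertex will receive an interval of colors modulo $k$, found by means of a potential function. This method goes back to Minty~\cite{minty}; see Gijswijt~\cite{gijswijt} for its use in integer decomposition.

Let $\varphi:V(G)\to\{0,\dots,q-1\}$ take distinct values on adjacent vertices. For an edge $uv$, put $\varepsilon(u,v)=1$ if $\varphi(v)<\varphi(u)$, and $\varepsilon(u,v)=0$ otherwise. The \emph{span} of the step from $u$ to $v$ is $\varphi(v)-\varphi(u)+q\,\varepsilon(u,v)$, and the span of a walk is the sum of the spans of its steps. We call $\varphi$ a \emph{circular layout} if, for some integer $d$ with $0\le d<q$:
\begin{enumerate}
\item[(L1)] every walk with at least one step and span at most $d$ has adjacent ends;
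\item[(L2)] the image of every stable set lies in an interval $\{p,p+1,\dots,p+d\}$ modulo $q$.
\end{enumerate}

\begin{lemma}\label{l:layout}
Let $G$ have a circular layout, let $k$ be a positive integer, and let $w$ be an integer vector with $w/k\in\STAB(G)$. Then $(G,w)$ has a $k$-coloring.
\end{lemma}

\begin{proof}
Let $C$ be a closed walk, and let $m$ be the sum of $\varepsilon$ over its steps, so that its span is $qm$.

\medskip\noindent(1) \emph{$C$ visits any stable set $S$ at most $m$ times.}\medskip

By (L2), for $s\in S$ we can write $\varphi(s)\equiv p+\rho(s)\pmod q$ with $0\le\rho(s)\le d$. Consider the part of $C$ between two consecutive visits $s$ and $s'$, possibly with $s=s'$. Its span is congruent to $\rho(s')-\rho(s)$ modulo $q$. By (L1) it is greater than $d$, and hence greater than $\rho(s')-\rho(s)$. So it is at least $q+\rho(s')-\rho(s)$. Summing around $C$ gives (1).

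\medskip
Since $w/k$ is a convex combination of stable sets, (1) shows that the total weight of the vertices visited by $C$ is at most $km$. Give the step from $u$ to $v$ the cost $k\varepsilon(u,v)-w(u)$. No closed walk has negative cost, so there are integers $t(v)$ such that
\[
t(u)-t(v)\le k\varepsilon(u,v)-w(u)
\]
for every step from $u$ to $v$. For an edge $uv$ with $\varphi(u)<\varphi(v)$, the two inequalities read
\[
t(u)+w(u)\le t(v),\qquad t(v)+w(v)\le t(u)+k .
\]
Give each vertex $v$ the colors $t(v)+1,\dots,t(v)+w(v)$ modulo $k$. These are distinct because $w(v)\le k$, and adjacent vertices receive disjoint sets of colors.
\end{proof}

\begin{lemma}\label{l:basiclayout}
Every basic graph has a circular layout.
\end{lemma}

\begin{proof}
For a graph of $T_{11}$ type, take $q=11$, $d=2$, and the natural map onto $\mathbb{Z}_{11}$. Every step has span at least three, and the image of a stable set lies in a triple $\{i,i+1,i+2\}$.

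For a graph of heptagram type, take $q=14$ and $d=9$. Put $\varphi=4i$ on $W_i$ and $\varphi=4i+7$ on $Y_i$, modulo~14. The fourteen sets then occur in the cyclic order
\[
W_0,\ Y_2,\ W_4,\ Y_6,\ W_1,\ Y_3,\ W_5,\ Y_0,\ W_2,\ Y_4,\ W_6,\ Y_1,\ W_3,\ Y_5 ,
\]
and rotating the indices only rotates this order.

\medskip\noindent(1) \emph{Condition (L1) holds.}\medskip

Every step has span at least four. The steps of span four go from $W_i$ to $W_{i+1}$ or from $Y_i$ to $Y_{i+1}$. Those of span five go from $Y_i$ to $W_{i+3}$ or from $W_{i+4}$ to $Y_i$. So a walk of span at most nine with more than one step has two steps, and for some $i$ it has one of the following forms.
\begin{itemize}
\item $W_{i-1},W_i,W_{i+1}$. Its ends are adjacent by Lemma~\ref{l:hept}(b).
\item $Y_i,Y_{i+1},Y_{i+2}$. This is excluded by (H10).
\item $Y_i,W_{i+3},W_{i+4}$, or $W_{i+3},W_{i+4},Y_i$. Its ends are adjacent by (H7).
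\item $Y_i,Y_{i+1},W_{i+4}$, or $W_{i+4},Y_i,Y_{i+1}$. Its ends are adjacent by Lemma~\ref{l:hept}(d).
\end{itemize}

\noindent(2) \emph{Every stable set $S$ misses four consecutive sets of the cyclic order. Hence (L2) holds.}\medskip

Suppose first that $S$ misses every $Y_i$. With the original indices, $W_4\cup W_7$ is complete to $W_2\cup W_5$ by (H2) and (H3). So $S$ misses $W_0,Y_2,W_4,Y_6$, or it misses $W_5,Y_0,W_2,Y_4$.

Suppose now that $S$ meets some $Y_i$. It does not meet all seven of them, so we can choose $i$ such that $S$ meets $Y_i$ and misses $Y_{i+2}$. Rotate the indices so that $i=0$. By (H8), $S$ also misses $Y_1$ and $Y_6$.

If $S$ contains a vertex $u\in W_4$, then $Y_0$ is not complete to $W_4$. By (H9), $Y_4$ is empty and $u$ is complete to $W_2\cup W_5$. Each vertex of $W_6$ has a neighbor in $W_5$, so $u$ is complete to $W_6$ by Lemma~\ref{l:hept}(b). Hence $S$ misses $W_2,Y_4,W_6,Y_1$.

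We may therefore assume that $S$ misses $Y_2,W_4,Y_6$. We are done unless $S$ meets both $W_0$ and $W_1$, so suppose that it does. By Lemma~\ref{l:hept}(c), $S$ misses $Y_4$, and some vertex of $R_0$ is complete to $W_6\cup W_1$. So $W_6$ is complete to $W_1$ by Lemma~\ref{l:hept}(b), and $S$ misses $W_6$. Thus $S$ misses $Y_4,W_6,Y_1$. By Lemma~\ref{l:hept}(a), it cannot meet all of $W_0,W_1,W_2,W_3$. So it also misses $W_2$ or $W_3$, and either one gives four consecutive sets.
\end{proof}

\section{Optimization algorithms}\label{sec:algo}

\begin{theorem}\label{th:polytope}
Let $G$ be a graph in $\CF$, for instance a $K_4$-free graph with no odd hole. Then $\STAB(G)$ is the set of vectors $x\ge0$ such that
\begin{align*}
x(K)&\le1 &&\text{for every clique $K$,}\\
x(H)&\le2 &&\text{for every set $H$ that induces $\anti$,}\\
x(T)&\le3 &&\text{for every set $T$ that induces $T_{11}$.}
\end{align*}
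\end{theorem}

\begin{proof}
The inequalities are valid. By Lemma~\ref{l:list} and the remarks at the start of Section~\ref{sec:facets}, every facet is among them.
\end{proof}

\begin{theorem}\label{th:color}
Let $G\in\CF$, and let $w$ be a non-negative integer weight function. Then
\[
\chi(G,w)=\max\Bigl\{\omega(G,w),\ \max_H\Bigl\lceil \frac{w(H)}2\Bigr\rceil,\ \max_T\Bigl\lceil \frac{w(T)}3\Bigr\rceil\Bigr\},
\]
where $H$ and $T$ range over the sets that induce $\anti$ and $T_{11}$, and an empty maximum is~$0$.
\end{theorem}

\begin{proof}
Let $k$ be the right-hand side. Clearly $\chi(G,w)\ge k$, and we may assume that $k>0$. By Theorem~\ref{th:polytope}, $w/k\in\STAB(G)$.

We show by induction on $|V(G)|$ that whenever $w/k\in\STAB(G)$, there is a $k$-coloring of $(G,w)$. We apply Theorem~\ref{th:decomp}. If $G$ is perfect, we use Theorem~\ref{th:perfect}. If $G$ is basic, we use Lemmas~\ref{l:layout} and~\ref{l:basiclayout}. If $G$ has a harmonious cutset, then both blocks have $k$-colorings by induction, and we use Lemma~\ref{l:glue}.
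\end{proof}

The vertices of $\anti$ can be covered three times each by seven triangles, and those of $T_{11}$ three times each by eleven triangles. So Theorem~\ref{th:color} gives
\[
\chi(G,w)\le\Bigl\lceil\tfrac{11}{9}\,\omega(G,w)\Bigr\rceil ,
\]
with equality for $T_{11}$ with constant weights.

\begin{theorem}\label{th:algo}
The following task can be carried out within the stated time.
\begin{description}
\item[Input:] A graph $G\in\CF$ with non-negative integer weights $w$.
\item[Output:] A maximum weighted stable set of $G$, and the number $\chi(G,w)$.
\item[Running time:] Polynomial, and strongly polynomial when $G\in\CK$.
\end{description}
\end{theorem}

\begin{proof}
Let $n=|V(G)|$. The induced copies of $\anti$ and $T_{11}$ can be listed in time $O(n^{11})$.

If $G\in\CK$, then $G$ has $O(n^3)$ cliques. So Theorem~\ref{th:polytope} expresses $\alpha(G,w)$ as a linear program of polynomial size with a $0/1$ constraint matrix. The algorithm of Tardos~\cite{tardos} solves it in strongly polynomial time. The number $\chi(G,w)$ is read from Theorem~\ref{th:color}.

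In general we use the theta body $\mathrm{TH}(G)$. It includes $\STAB(G)$, satisfies the non-negativity and clique inequalities, and has a polynomial weak separation algorithm~\cite{gls}. By Theorem~\ref{th:polytope}, $\STAB(G)$ is the intersection of $\mathrm{TH}(G)$ with the half-spaces of the listed copies. So the ellipsoid method computes the integer $\alpha(G,w)$ in polynomial time. By the equivalence of optimization and separation~\cite{gls}, we can then test membership in $\STAB(G)$. If $w\neq0$, Theorems~\ref{th:polytope} and~\ref{th:color} show that $\chi(G,w)$ is the least positive integer $k$ with $w/k\in\STAB(G)$. We find it by binary search.

To obtain a stable set, scan the vertices, and delete each one whose deletion leaves the optimum unchanged. Every remaining vertex lies in all tight sets of the remaining graph. So the remaining vertices form a maximum weighted stable set.
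\end{proof}

\section{Clique number four}\label{sec:four}

We finish by showing that no analogue of Lemma~\ref{l:list} holds for $K_5$-free graphs. The construction uses the 1-join, whose effect on stable set polytopes was studied by Cunningham~\cite{cunningham}, and Chv\'atal's argument on critical edges~\cite{chvatal}. In this section all weights are~1. An edge is \emph{critical} if deleting it increases the stability number $\alpha$.

\begin{theorem}\label{th:four}
For every $m\ge1$, there is a graph $G_m$ on $5m+2$ vertices, with no odd hole and no $K_5$, such that $x(V(G_m))\le m+1$ defines a facet of $\STAB(G_m)$.
\end{theorem}

\begin{proof}
Let $G,G'$ be disjoint graphs, with $v\in V(G)$ and $v'\in V(G')$. Their \emph{composition} $G^*$ is obtained by deleting $v$ and $v'$ and making $N(v)$ complete to $N(v')$.

\medskip\noindent(1) \emph{If $G$ and $G'$ have no odd hole, then $G^*$ has none.}\medskip

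A hole that meets both sides meets both $N(v)$ and $N(v')$. If it has two vertices in each, it has length four. Otherwise we may assume that it has exactly one vertex $u'$ in $N(v')$. Then $u'$ is its only vertex in $G'$, and replacing $u'$ by $v$ gives a hole of $G$ of the same length.

\medskip\noindent(2) \emph{If $G$ and $G'$ have Hamiltonian cycles of critical edges, then so does $G^*$, and $\alpha(G^*)=\alpha(G)+\alpha(G')-1$.}\medskip

Put $a=\alpha(G)$ and $a'=\alpha(G')$. A stable set of $G^*$ misses $N(v)$ or $N(v')$, so it has size at most $a+a'-1$. Since $v'$ is an end of a critical edge, $G'$ has a maximum stable set $A'$ that contains $v'$, and another one $B'$ that does not. The same holds for $v$ in $G$, and it follows that the bound is attained.

Let $e$ be a critical edge of $G$ not incident with $v$, and let $S$ be a stable set of $G-e$ of size $a+1$. If $v\in S$, take $(S\sm\{v\})\cup B'$. Otherwise take $S\cup(A'\sm\{v'\})$. In both cases we get a stable set of $G^*-e$ of size $a+a'$, so $e$ is critical in $G^*$. The same argument applies to the edges of $G'$.

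Now let $uv$ and $u'v'$ be critical edges, and let $S$ and $S'$ be the corresponding sets, of sizes $a+1$ and $a'+1$. Then $(S\cup S')\sm\{v,v'\}$ is a stable set of $G^*-uu'$ of size $a+a'$, so $uu'$ is critical. Splicing the two Hamiltonian cycles at $v$ and $v'$ gives (2).

\medskip
Let $G_1=\anti$. Its critical edges form a Hamiltonian cycle, and all its neighborhoods are triangle-free. Suppose that $G_m$ has been built, and that it has a vertex $v$ with a triangle-free neighborhood. Compose $G_m$ at $v$ with a new copy of $\anti$ at a vertex $v'$, and call the result $G_{m+1}$. A clique that meets both sides lies in $N(v)\cup N(v')$, so it has size at most four. A non-neighbor of $v'$ in the new copy keeps its triangle-free neighborhood, so the construction can be continued.

By (1) and (2), $G_m$ has $5m+2$ vertices, no odd hole, no $K_5$, stability number $m+1$, and a Hamiltonian cycle of critical edges. A critical edge $uv$ gives two maximum stable sets that differ only by the exchange of $u$ and $v$. So a vector orthogonal to all maximum stable sets is constant, and hence zero. Thus $G_m$ is facet-defining.
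\end{proof}

Theorem~\ref{th:four} is not a hardness result, since the graphs $G_m$ decompose along 1-joins. We leave open the complexity of the stable set problem for $K_5$-free graphs with no odd hole.

\begin{thebibliography}{99}

\bibitem{acdv} T.~Abrishami, M.~Chudnovsky, C.~Dibek and K.~Vu\v{s}kovi\'c. Submodular functions and perfect graphs. arXiv:2110.00108, 2021.

\bibitem{container} T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski and S.~Thomass\'e. Induced subgraphs of bounded treewidth and the container method. In \emph{Proceedings of SODA}, 2021.

\bibitem{bm} A.~Brandst\"adt and R.~Mosca. Maximum weight independent sets in odd-hole-free graphs without dart or without bull. arXiv:1209.2512, 2012.

\bibitem{spgt} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas. The strong perfect graph theorem. \emph{Annals of Mathematics}, 164:51--229, 2006.

\bibitem{crst} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas. $K_4$-free graphs with no odd holes. \emph{Journal of Combinatorial Theory, Series B}, 100:313--331, 2010.

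\bibitem{chvatal} V.~Chv\'atal. On certain polytopes associated with graphs. \emph{Journal of Combinatorial Theory, Series B}, 18:138--154, 1975.

\bibitem{cgp} M.~Conforti, B.~Gerards and K.~Pashkovich. Stable sets and graphs with no even holes. arXiv:1306.5594, 2013.

\bibitem{cunningham} W.~H. Cunningham. Polyhedra for composed independence systems. \emph{Annals of Discrete Mathematics}, 16, 1982.

\bibitem{gijswijt} D.~Gijswijt. Integer decomposition for polyhedra defined by nearly totally unimodular matrices. \emph{SIAM Journal on Discrete Mathematics}, 19, 2005.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{hoang} C.~T. Ho\`ang. On the structure of (banner, odd hole)-free graphs. arXiv:1510.02324, 2015.

\bibitem{lovasz} L.~Lov\'asz. Normal hypergraphs and the perfect graph conjecture. \emph{Discrete Mathematics}, 2:253--267, 1972.

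\bibitem{minty} G.~J. Minty. A theorem on $n$-coloring the points of a linear graph. \emph{American Mathematical Monthly}, 69, 1962.

\bibitem{sx} J.~Song and B.~Xu. On the chromatic number of a family of odd hole free graphs. arXiv:2110.12710, 2021.

\bibitem{tardos} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Operations Research}, 34:250--256, 1986.

\bibitem{tv} N.~Trotignon and K.~Vu\v{s}kovi\'c. Combinatorial optimization with 2-joins. \emph{Journal of Combinatorial Theory, Series B}, 102:153--185, 2012.

\bibitem{trotter} L.~E. Trotter. A class of facet producing graphs for vertex packing polyhedra. \emph{Discrete Mathematics}, 12:373--388, 1975.

\bibitem{wagler} A.~Wagler. Antiwebs are rank-perfect. \emph{4OR}, 2:149--152, 2004.

\end{thebibliography}
\end{document}
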